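\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\F}{\operatorname{Fill}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\sur}{\operatorname{sur}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\curr}[1]{[\![{#1}]\!]}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1.} \emph{#2}}

\title[Matchings with group coefficients]{Matchings with group coefficients, the dual problem and calibrations modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for a $0$-boundary with coefficients in a finite normed Abelian group $G$, a single $1$-Lipschitz map to a tree preserves the minimal filling length up to a factor $C\log\#G$. The factor does not depend on the metric space, the number of points or the norm, and its order is optimal for every $G$. This extends the unoriented Kantorovich duality of Petrache and Z\"ust from $\Z_2$ to all finite groups. In particular, trees calibrate $1$-chains modulo $p$ with a loss of order exactly $\log p$.
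\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an Abelian group with a norm, that is, a symmetric subadditive function $|\cdot|:G\to[0,\infty)$ vanishing only at $0$. Let $(X,d)$ be a finite pseudometric space and $R=\sum_xR(x)\curr x$ a $0$-chain with coefficients in $G$. We write $R(A)=\sum_{x\in A}R(x)$ and assume $R(X)=0$. We study the minimization
\[
m(R,d):=\inf\Bigl\{\sum_i|g_i|\,d(x_i,y_i)\ \Big|\ R=\sum_ig_i\bigl(\curr{y_i}-\curr{x_i}\bigr)\Bigr\}\ .
\]
For $G=\Z_2$ this is the minimum matching problem. Every $1$-Lipschitz map $f$ from $X$ to a finite metric tree $T$ gives an explicit lower bound,
\[
\F_T(f_\#R)=\int_T|R(A_t)|\,dt\le m(R,d)\ ,
\]
where $A_t$ is the preimage of one of the two sides of $t$. The dual problem is to find the supremum $\tau(R)$ of these bounds. Let $\kappa(G)$ be the least constant such that $m(R,d)\le\kappa(G)\tau(R)$ for all $X$, $d$ and $R$. Throughout, $c$ and $C$ denote positive universal constants.

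Petrache and Z\"ust \cite[Theorem~1.1]{PZ} proved that $\kappa(\Z_2)=1$, and they observed that equality fails for $\Z_3$. Our main result extends their duality to all finite groups.

\begin{Thm}\label{main}
Let $G\ne0$ be a finite normed Abelian group. For every $(X,d)$ and $R$ there is a $1$-Lipschitz map $f:X\to T$ to a metric tree with
\[
m(R,d)\le C\log(\#G)\,\F_T(f_\#R)\ .
\]
In particular, the tree-like pseudometric $D=f^*d_T\le d$ satisfies $m(R,d)\le C\log(\#G)\,m(R,D)$.
\end{Thm}

The logarithm cannot be improved for any group. We give $\Z_p$, $p\ge2$, its standard norm, the distance to $p\Z$.

\begin{Thm}\label{sharp}\mbox{}
\begin{enumerate}
\item $\kappa(\Z_p)\ge c\log p$ for all $p\ge2$.
\item Every finite Abelian group $G$ has a norm for which $\kappa(G)\ge c\log\#G$.
\item The supremum of $\kappa(\Z_2^k)$ over all norms on $\Z_2^k$ is exactly $k$.
\end{enumerate}
\end{Thm}

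\subsection{Kantorovich duality with group coefficients}
What the proof uses is the number of scales of the norm. Let $\nu(G)$ be the number of integers $k$ such that $2^k\le|g|<2^{k+1}$ for some $g\in G$.

\begin{Thm}\label{general}
Let $G$ be any normed Abelian group.
\begin{enumerate}
\item $\kappa(G)\le C\nu(G)$.
\item If $\#X\ge2$, then $m(R,d)\le C\log(\#X)\,\tau(R)$.
\end{enumerate}
\end{Thm}

\subsection{Global calibrations modulo $p$}
In a geodesic space $\tilde X$, let $\F_{\tilde X}(R)$ be the infimal mass of a rectifiable $1$-chain with boundary $R$, see \cite{DH}. It is at most $m(R,d)$. Since $1$-Lipschitz maps to finite trees extend to any larger space, we obtain the following.

\begin{Cor}
For every finitely supported $0$-boundary $R$ modulo $p$ in a geodesic space $\tilde X$, there is a $1$-Lipschitz map $f:\tilde X\to T$ to a tree with
\[
\F_T(f_\#R)\le\F_{\tilde X}(R)\le C\log p\cdot\F_T(f_\#R)\ .
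\]
\end{Cor}

The examples of Section~\ref{examples} show that the order $\log p$ is optimal here. We do not determine the exact value of $\kappa(\Z_p)$ for any $p\ge3$.

\section{Calibrations by trees}

\subsection{Plateau problem in graphs}
A \emph{graph} $Y$ is a finite connected metric graph with its path metric. Balls $B(x,r)$ are open, and $|K|$ is the length of $K\subset Y$. All $1$-chains are polyhedral, and $\bM$ denotes mass. We have $\F_Y(R)\le m(R,d)$, with equality in the complete graph on $X$ (points at distance zero being identified). By the extension property of trees, $\tau(R)$ depends only on the distances in $\spt R$. Hence $\kappa(G)$ is also the best constant in the inequality $\F_Y(R)\le\kappa(G)\tau(R)$ for graphs. Neither $\F$ nor $\tau$ increases under $1$-Lipschitz maps.

Let $K\subset Y$ be a finite union of nondegenerate closed segments. We say that $R$ \emph{bounds in $K$} if it is supported in $K$ and sums to zero on each component. A filling along a spanning forest then gives
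\begin{equation}\label{trivial}
\F_Y(R)\le|K|\sup_{g\in G}|g|\ .
\end{equation}

A family of sets is \emph{laminar} if any two members are nested or disjoint. A \emph{laminar packing} is such a family with weights $y_A\ge0$, for which the total weight of the sets separating two points is at most their distance. The tree with one edge of length $y_A$ for each $A$ shows that
\begin{equation}\label{laminar}
\sum_Ay_A|R(A)|\le\tau(R)\ .
\end{equation}

\subsection{Known dualities}
Kantorovich duality says that $\kappa(\Z)=\kappa(\R)=1$. In the language of \eqref{laminar}, the equality $\kappa(\Z_2)=1$ corresponds to the odd cut packing theorem of Edmonds and Johnson \cite{EJ}. In \cite{PZ2}, Petrache and Z\"ust obtain exact calibrations for $\ell_1$-sums of $\R$, $\Z$ and $\Z_2$, with one map for each summand. They also show that for proper groups exact calibration by trees forces nonbranching transport. The closest approximate result is due to Goemans and Williamson.

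\begin{Thm}[\cite{GW}]\label{gw}
Let $X$ be a finite metric space. Let $h:2^X\to\{0,1\}$ satisfy $h(X)=0$, $h(A)=h(X\setminus A)$, and $h(A\cup A')\le\max\{h(A),h(A')\}$ for disjoint $A,A'$. Then there are a laminar packing $(y_A)$ of sets with $h(A)=1$ and a forest on $X$ of length at most $2\sum y_A$ such that $h$ vanishes on each component of the forest.
\end{Thm}

If the nonzero norms lie in $[1,W]$, take $h(A)=1$ exactly when $R(A)\ne0$. Then, in the complete graph on $X$,
\begin{equation}\label{forest}
R\text{ bounds in some }K\text{ with }|K|\le2\tau(R)\ .
\end{equation}
This gives $\kappa(G)\le2W$ and $\kappa(\Z_p)\le p$, which to our knowledge were the best bounds independent of $X$. The random trees of \cite{FRT} lose a factor $\log\#X$, and they are dominated by $d$ only on average.

\subsection{Two estimates}
Our upper bounds follow from the next two statements.

\begin{Thm}\label{thmA}
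Let $G$ be any normed Abelian group, let $R$ bound in $K\subset Y$, and let $o\in Y$ and $\Lambda\ge2$. If $|K\cap B(x,r)|\le\Lambda r$ whenever $r\le d(x,o)/1000$, then $\F_Y(R)\le C\log\Lambda\cdot\tau(R)$.
\end{Thm}

\begin{Thm}\label{thmB}
Suppose that $|g|\le W$ on $G$ and that $R$ bounds in $K\subset Y$. Then for all $\Lambda\ge2$,
\[
\F_Y(R)\le C\log\Lambda\cdot\tau(R)+CW|K|/\Lambda\ .
\]
\end{Thm}

To prove Theorem~\ref{thmA} we fill $R$ along a sequence of random partitions, and we build the tree from thin collars of their cells. Along nearly straight parts of $K$ we skip many scales at once. Cells that would be exposed to too many collars are collapsed, so that the larger collars avoid them.

Several ideas are borrowed. Partitions by exponential shifts come from \cite{MPX}, their adaptation to local volume growth from \cite{FRT,ABN}, and padding at all scales at once from \cite{MN}. Cutting along and across paths was used by Sidiropoulos \cite{Sid}, who embeds $k$ geodesics with a common endpoint into random dominating trees with distortion $O(\log k)$. Lemma~\ref{carleson} is a packing estimate in the spirit of \cite{DS}. Collapsing sets that curves rarely visit is in the spirit of \cite{Bate}, and random dyadic grids are used as in \cite{NTV}.

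\section{Proof of the main theorems}

\subsection{Proof of Theorems~\ref{main} and~\ref{general}}
We assume Theorems~\ref{thmA} and~\ref{thmB} for now. For Theorem~\ref{general}(2), let $K$ consist of geodesics from one point of $X$ to all the others, and apply Theorem~\ref{thmA} with $\Lambda=2\#X$.

If the nonzero norms lie in $[1,W]$, then \eqref{forest} and Theorem~\ref{thmB} with $\Lambda=2W$ give $\kappa(G)\le C\log(2W)$. Now let $0<\nu(G)<\infty$, and let $k,\dots,k+n-1$ be the highest maximal run of consecutive integers counted by $\nu(G)$. Then
\[
H:=\{g:|g|<2^{k-1}\}=\{g:|g|<2^k\}
\]
is a subgroup with $\nu(H)=\nu(G)-n$. The nonzero quotient norms on $G/H$ lie in $[2^k,2^{k+n}]$, so $\kappa(G/H)\le Cn$.

Lifting a filling of $R$ modulo $H$, we find a chain $P$ with $\bM(P)\le Cn\tau(R)$ such that $R-\partial P$ has coefficients in $H$. Collapse each component of $\spt P$ to a point. In the quotient graph $R-\partial P$ and $R$ have the same image, whose filling length is therefore at most $\kappa(H)\tau(R)$. Lifting a filling with coefficients in $H$ back to $Y$ leaves an $H$-chain that bounds in $\spt P$. By \eqref{trivial}, it can be filled at cost at most $2^k|\spt P|\le\bM(P)$. Thus $\kappa(G)\le2Cn+\kappa(H)$, and Theorem~\ref{general}(1) follows by induction.

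Finally, if $2^k\le|g|<2^{k+1}$, then $\{|\cdot|<2^{k-1}\}$ and its translate by $g$ are disjoint subsets of $\{|\cdot|<2^{k+2}\}$. Hence $\nu(G)\le3\log_2\#G$, which proves Theorem~\ref{main}.\qed

\subsection{Proof of Theorem~\ref{thmB}}
We cut $Y$ into pieces to which Theorem~\ref{thmA} applies. We may assume $K\neq\emptyset$.

\step{1}{Hubs.} A \emph{hub} is a point $z$ with a radius $r_z\in2^\Z$, and its \emph{core} is $B(z,r_z)$. We identify finitely many points of $Y$, lowering $\F(R)$ by at most $200W|K|/\Lambda$, and find finitely many hubs with $\sum r_z\le2|K|/\Lambda$ and the following properties.
\begin{itemize}
\item[(H1)] For distinct hubs $z_1,\dots,z_n$ we have $100\bigl(\sum_ir_{z_i}-\max_ir_{z_i}\bigr)\le\sum_{i<n}d(z_i,z_{i+1})$.
\item[(H2)] If $B(x,2^{k+1})$ contains no hub of radius $\ge2^k$, then the part of $K\cap B(x,2^k)$ outside the cores of radius $<2^k$ has length at most $\Lambda2^k$.
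\end{itemize}

First make every vertex a hub of radius $2^{k_0}$, so small that (H1) holds and these radii add up to at most $|K|/\Lambda$. Call all of $K$ unused. At stage $k=k_0+1,k_0+2,\dots$, repeat the following as long as possible. Pick a ball $B(z,2^k)$ with unused length more than $\Lambda2^k$, mark its content as used, and create a hub $z$ of radius $2^k$. Then, while some sequence containing $z$ violates (H1), identify its points with $z$ and discard its other hubs. This restores (H1), because distances have changed only through $z$, and inserting $z$ in a sequence does not decrease the left side.

The process ends, and all radii ever created add up to at most $2|K|/\Lambda$. By \eqref{trivial}, each identification lowers $\F(R)$ by at most $100W$ times the sum of the discarded radii.

Let $x,k$ be as in (H2). If $k\le k_0$, the ball $B(x,2^k)$ lies in an edge and we are done. Otherwise it is unaffected by the identifications made after stage $k$, and at the end of that stage its unused length was at most $\Lambda2^k$. Any of its points used by then is within $2^j$ of a final hub of radius $\ge2^j$, for some $j\le k$. That hub lies in $B(x,2^{k+1})$, so its radius is less than $2^k$. This proves (H2).

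\step{2}{Regions.} Order the hubs by increasing radius, breaking ties arbitrarily, and write $\prec$ for this order. Recursively, let $\psi_z(x)$ be the least length that a path from $z$ to $x$ has outside the earlier regions, and define the \emph{region} $\Omega_z:=\{\psi_z\le6r_z\}$. Regions are path connected, so $\psi_z$ is constant on each earlier region.

We claim that $\Omega_z\subset B(z,7r_z)$. Consider some regions for which this is known and whose hubs have radius at most $r'$. Suppose a path from $x$ to $y$ has length at most $r$ outside them. Passing to last exits gives distinct hubs $z_1,\dots,z_n$ for which, by (H1),
\begin{equation}\label{chain}
\ell:=d(x,z_1)+d(z_1,z_2)+\dots+d(z_n,y)\le r+14\sum_ir_{z_i}\le r+14r'+0.14\,\ell\ .
\end{equation}
If $x=z$ is a later hub, we can include it in (H1) and drop the term $14r'$. Since $6/0.86<7$, the claim follows by induction.

Let $K_z$ be the part of $K\cap\Omega_z$ outside the cores of the hubs $z'\preceq z$. By (H1), later hubs are at distance at least $100r_z$ from $z$. So (H2) with $2^k=8r_z$ gives $|K_z|\le8\Lambda r_z$.

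We will choose levels $t_j=t_j(z)\in(jr_z,(j+1)r_z)$ for $1\le j\le5$. They are always taken so that the \emph{sphere} $\{\psi_z=t_j\}$ is finite and misses $\spt R$ and the earlier regions. By the weak type maximal inequality we can fix $t_2$ and $t_4$ so that
\begin{equation}\label{shell}
\bigl|K_z\cap\{|\psi_z-t_j|<s\}\bigr|\le C\Lambda s\qquad\text{for all }s>0,\ j=2,4\ .
\end{equation}

\step{3}{Pieces.} Fix $j\in\{2,4\}$. The sets $V_z:=\{\psi_z<t_j\}$ form a laminar family. We add a last index $*$ with $V_*:=Y$. The \emph{holes} of $V_z$ are the maximal sets $V_{z'}\subset V_z$ with $z'\prec z$, and the \emph{piece} $V_z^\circ$ is $V_z$ minus its holes. Let $Y_z$ be obtained from $Y$ by collapsing $Y\setminus V_z$ and the closure of each hole to separate points, and let $R_z$ be the image of $R$. For $z\ne*$, let $Y_z'$ be obtained by further identifying $z$ and $Y\setminus V_z$ to a point $o$. Let $Y_*':=Y_*$, with any $o$.

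We claim that a ball $B=B(x,r)$ in $Y'_z$ with $r\le d(x,o)/1000$ meets $K$ in length at most $C\Lambda r$.

Suppose first that $B$ contains a collapsed hole $V_{z'}$ with $r_{z'}\ge2r$. The function $\psi_{z'}$, truncated to $[t_j(z'),6r_{z'}]$, descends to a $1$-Lipschitz function on $Y_z'$. So $B$ lies in a shell of width $2r$, and \eqref{shell} applies.

Otherwise, by \eqref{chain}, any two points of $V_z^\circ$ that map into $B$ are at distance less than $35r$ in $Y$. Let $x'$ be such a point, and take $35r\le2^k<70r$. Hubs $z'\succeq z$ map to $o$, so they are not in $B(x',2^{k+1})$. Neither are earlier hubs of radius $\ge2^k$, since $B(z',2r_{z'})\subset V_{z'}$. If $z\ne*$, then $999r\le d(x',z)<7r_z$, so $2^k<r_z$. Thus all cores of radius $<2^k$ belong to earlier hubs and miss $V^\circ_z$. Now (H2) proves the claim.

Theorem~\ref{thmA} in $Y'_z$ and \eqref{trivial} give, with $r_*:=0$,
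\[
\F_{Y_z}(R_z)\le C\log\Lambda\cdot\tau(R_z)+7Wr_z\ .
\]
Moreover $\sum_z\tau(R_z)\le\tau(R)$. Indeed, take $1$-Lipschitz maps $f_z:Y_z\to T_z$. For each hole $V_{z'}$ of $V_z$, attach $T_{z'}$ to $T_z$ at the images of the sphere bounding $V_{z'}$. The maps combine to a $1$-Lipschitz map from $Y$ to the resulting tree, and the filling lengths add up.

\step{4}{Gluing.} Lift nearly minimal fillings of the $R_z$ to the pieces and add them. For $j=2,4$ this gives a chain $P_j$ in $Y$ with
\[
\bM(P_j)\le C\log\Lambda\cdot\tau(R)+CW|K|/\Lambda\ .
\]
The defect $E_j:=R-\partial P_j$ is supported on the spheres $\{\psi_z=t_j\}$ and sums to zero on each of them. Put $Q:=P_4-P_2$, so that $\partial Q=E_2-E_4$. It remains to show that $\F_Y(E_2)\le C\bM(Q)$.

Let $M_z$ be the mass of $Q$ in $\Omega_z$ outside the earlier regions, so that $\sum M_z\le\bM(Q)$. By the coarea formula we can choose $t_1,t_3,t_5$ so that each slice
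\[
\partial\bigl(Q|_{\{\psi_z<t_i\}}\bigr)-(\partial Q)|_{\{\psi_z<t_i\}}\ ,\qquad i=1,3,5\ ,
\]
has mass at most $M_z/r_z$. Every even sphere is contained in or disjoint from $\{\psi_z<t_i\}$, so the slice sums to zero. Joining its points to $z$ fills it at cost at most $7M_z$.

Let $N$ be the union of the disjoint sets
\[
\{t_1(z)\le\psi_z<t_3(z)\}\setminus\bigcup_{z'\prec z}\{\psi_{z'}<t_5(z')\}\ .
\]
It contains all $t_2$-spheres and misses all $t_4$-spheres. By laminarity, its indicator is a combination of the indicators of the sets $\{\psi_z<t_i\}$, $i$ odd, with coefficients $0,\pm1$. Hence $\partial(Q|_N)-E_2$ is the same combination of slices, and $\F_Y(E_2)\le22\bM(Q)$.\qed

\subsection{Structure of a network of bounded density}
Let $Y,K,o,\Lambda$ be as in Theorem~\ref{thmA}. We may assume that $K\neq\emptyset$ and that $\Lambda$ exceeds a large universal constant. Set $L:=\log\Lambda$, $a:=10^4$, $\mu(E):=|K\cap E|$ and
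\[
\theta(x,r):=\frac{\mu(B(x,r))}{r}\ ,\quad\bar\theta:=\max\{\theta,\Lambda^{-4}\}\ ,\quad\theta_j(x):=\theta(x,2^j)\ ,\quad h_j:=\log\theta_j\ .
\]
Note that $\theta_{j-1}\le2\theta_j$. Fix $J\ge1$ with $2^J\ge\operatorname{diam}Y$. From now on a \emph{level} is an integer $j\le J$.

A \emph{rail} is a pair consisting of a $4$-Lipschitz function $u:Y\to\R$ and a $1$-Lipschitz map $\gamma:\R\to Y$, possibly constant. Its \emph{error} at $x$ is $d(x,\gamma(u(x)))$. An \emph{arc} is a unit speed curve $\gamma:[0,\ell]\to Y$ with $|t-t'|\le4d(\gamma(t),\gamma(t'))$. Extending $\gamma^{-1}$ and $\gamma$, we get from an arc a rail with error at most $5d(\cdot,\gamma)$.

A \emph{labeling} assigns to each $(x,j)\in Y\times\{0,\dots,J\}$ a rail with error at most $40a2^j$ at $x$. For $n=1,2,3$, call $(x,j)$ \emph{$n$-noisy} if $j\le0$ or the labeling is not constant on $B(x,na2^j)\times\{j-1,j\}$. This is an open condition on $x$. For an arc $\gamma$, let $N_k^\gamma(y)$ be the number of $j\in[1,k]$ for which $d(y,\gamma)<2^{j+1}$ and $(y,j)$ is $3$-noisy.

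\begin{Lem}\label{carleson}
There is a labeling such that for all arcs $\gamma$ and levels $k\ge0$,
\[
\int N_k^\gamma\,d\mu\le6\mu(O)\ ,\qquad\text{where }O:=\{d(\cdot,\gamma)<14a2^k\}\ .
\]
\end{Lem}

\begin{proof}
Let $\eta:=\inf_{y\in K}\mu(B(y,1))>0$. Choose a labeling that minimizes
\[
\sum_{j=1}^J\mu\{y:(y,j)\text{ is $3$-noisy}\}
\]
up to $\eta$. As a competitor, assign the rail of $\gamma$ to all $(y,j)$ with $j\le k$ and $d(y,\gamma)<8a2^j$. The pairs counted by $N_k^\gamma$ cease to be $3$-noisy. A pair $(y,j)$ can become $3$-noisy only if $y\in O$ and either $j=k+1$ or $a2^j<d(y,\gamma)<11a2^j$. This leaves at most five levels for each $y$, so $\int N_k^\gamma d\mu\le5\mu(O)+\eta$. If the integral is positive, then $\mu(O)\ge\eta$.
\end{proof}

Fix this labeling. A \emph{surge} of $x$ is an interval of levels $[j,j']$ with $\sqrt\Lambda\,\bar\theta(x,2^{j'})\le\theta_j(x)\le\Lambda$. Let $\sur(x;j,k)$ be the largest number of disjoint surges in $[j,k]$. For $0\le j\le k$ with $\theta_j(x)>0$ define
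\begin{align*}
b_i(x)&:=\mathbf 1[(x,i)\text{ is $2$-noisy}]+\bigl(h_i(x)-h_{i-1}(x)-C_1\bigr)_+\ ,\\
\beta(x;j,k)&:=\sum_{j<i\le k}b_i(x)+\sur(x;j,k)\ ,\\
\exc(x;j,k)&:=\sum_{j<i\le k}b_i(x)-C_2\bigl(h_k(x)-h_j(x)\bigr)\ .
\end{align*}
The universal constants $C_1,C_2\ge1$ are fixed in the next proof. The excess $\exc$ is additive over adjacent intervals, and each level contributes at most $1+C_2$ to it.

\begin{Lem}\label{tail}
There is a universal $C_3$ with the following property. Let $\gamma:[0,\ell]\to Y$ be an arc and $k$ a level with $2^{k-1}<\ell\le2^k$. Call $t\in[0,\ell]$ \emph{bad} if $\gamma(t)\in B(x,2^j)$ for some $x$ and $0\le j<k$ with $\theta_j(x)>0$ such that $\exc(x;j,k)\ge C_3$ or $\sur(x;j,k)\ge1$. Then the bad set has measure at most $\ell/2$.
\end{Lem}

\begin{proof}
Put $s:=19$, $A:=7\cdot2^s$ and $C_1:=s+1+\log A$. For large $C_3$ and $\Lambda$, every witness $(x,j)$ of a bad point has $j<k-s$, so we assume $k>s$. Take a randomly translated dyadic grid on $\R$ whose intervals of level $i\le k$ have length $2^{i+8}$. Level $i$ is \emph{good} for $t$ if $[t-2^{i+3},t+2^{i+3}]$ lies in one such interval. This has probability $15/16$.

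Let $(u,\gamma)$ be the rail of the arc, and let $I_i(t)$ be the interval of level $i$ containing $t$. For $0\le i\le k-s$ set
\begin{align*}
U_i(t)&:=2^{-i}\int_{u^{-1}(I_i(t))}\bigl(\mathbf 1[d(\cdot,\gamma)<2^{i+1}]+N_i^\gamma\bigr)\,d\mu\ ,\\
D_i(t)&:=2^{-i}\int_{u^{-1}(I_i(t))}\bigl(N_i^\gamma-N_{i-1}^\gamma\bigr)\,d\mu\ .
\end{align*}
The mean of $U_{i-1}$ over $I_i(t)$ is at most $U_i-D_i$. So, on each interval of level $k-s$ and with decreasing level as time, both $U_j$ and
\[
\Pi_j:=\prod_{j<i\le k-s}\frac12\Bigl(1+\frac{U_{i-1}+D_i}{U_i}\Bigr)
\]
are nonnegative supermartingales. Factors with $U_i=0$ are read as $1$.

Let $t$ be bad with witness $(x,j)$. We omit the argument $x$. For $j\le i\le k-s$,
\begin{equation}\label{compare}
U_i\le A\theta_{i+s}\ ,\qquad\text{and}\qquad U_i\ge\theta_i\ \text{ if $i$ is good}\ .
\end{equation}
For the first bound, a point contributing to $U_i$ has its nearest point on $\gamma$ at a parameter within $264\cdot2^i$ of $t$. We apply Lemma~\ref{carleson} to this subarc and use $264+14a\le2^{s-1}$. The second bound holds because $B(x,2^i)\subset B(\gamma(t),2^{i+1})$. In the same way, $D_i\ge\theta_i$ if $i>j$ is good and $(x,i)$ is $2$-noisy, since then $(y,i)$ is $3$-noisy for all $y\in B(x,2^i)$.

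Suppose first that $\exc(x;j,k)\ge C_3$. By Markov's inequality, with probability at least $3/4$ level $j$ is good and the good levels carry at least half of $\sum_{j<i\le k}b_i$. Assume this. Let $V_i:=U_i$ for $j\le i\le k-s$, $V_i:=A\theta_k$ for $i>k-s$, and $V_i:=\theta_j$ for $i<j$. Put $\zeta_i:=V_{i-1}/V_i\le2$. Put $\delta_i:=D_i/V_i\le1$ for $j<i\le k-s$ and $\delta_i:=0$ otherwise. Then
\[
F_i:=\log\frac{1+\zeta_i+\delta_i}{2\sqrt{\zeta_i}}
=\log\cosh\frac{\log\zeta_i}2+\log\Bigl(1+\frac{\delta_i}{1+\zeta_i}\Bigr)
\ge c\Bigl(\log\frac1{\zeta_i}-1\Bigr)_++c\delta_i\ .
\]
By \eqref{compare}, $\zeta_i\le1$ outside $(j,k-s]$. Hence
\[
\sum_iF_i\le\log\Pi_j+\tfrac12(h_k-h_j+\log A)\ .
\]
For a good $i\in(j,k]$, \eqref{compare} and $\theta_{l-1}\le2\theta_l$ give $V_i\ge\theta_i$ and $V_{i-1-s}\le A\theta_{i-1}$. With $\Sigma_i:=F_{i-s}+\dots+F_i$ we get
\[
h_i-h_{i-1}-\log A\le\log\frac{V_i}{V_{i-1-s}}\le s+1+C\Sigma_i\ .
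\]
If moreover $i\le k-s$ and $(x,i)$ is $2$-noisy, then
\[
C\Sigma_i\ge\delta_i\ge\frac{\theta_i}{V_i}\ge\frac{V_{i-1-s}}{2AV_i}\ge ce^{-C\Sigma_i}\ ,
\]
so $\Sigma_i\ge c$. Thus the sum of the $b_i$ over the good levels is at most $s+C_2\sum_iF_i$ for a universal $C_2\ge1$, and this is our choice of $C_2$. It follows that $\exc(x;j,k)\le2C_2\log\Pi_j+C$. Hence $\Pi_j\ge100$ if $C_3$ is large.

Suppose next that there is a surge. Raising $j$, we may assume it is $[j,j']$, and then $j<j'-s$. If $j$ is good, \eqref{compare} gives $U_{j'-s}\le\lambda$ and $U_j\ge\Lambda^{1/5}\lambda$ for one of the $26$ powers $\lambda$ of $\Lambda^{1/5}$ in $[\Lambda^{-4},\Lambda]$.

For a fixed grid, the maximal inequality for supermartingales shows that these two conclusions hold on at most a fraction $1/100+26\Lambda^{-1/5}\le3/16$ of each interval of level $k-s$. The intervals of that level meeting $[0,\ell]$ have total length at most $2\ell$. Each bad $t$ satisfies one of the conclusions with probability at least $3/4$, so Fubini's theorem ends the proof.
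\end{proof}

Next we choose the scales at which to partition. We call their indices \emph{layers}.

\begin{Lem}\label{layers}
There are $(1/a)$-Lipschitz functions $\sigma_0=a^{-2}d(\cdot,o),\sigma_1,\sigma_2,\dots$ such that for all $x\ne o$ we have $0<\sigma_{i+1}(x)\le\sigma_i(x)/2$ and:
\begin{enumerate}
\item Some rail has error at most $40a\sigma_{i+1}(y)$ at every $y\in B(x,100\sigma_i(x))$.
\item $\bar\theta(x,\sigma_{i+1}(x))\le2\Lambda\,\bar\theta(x,\sigma_i(x))$.
\item The levels $j$ with $\sigma_{i+1}(x)\le2^j<\sigma_i(x)$ include a surge of $x$, or a level for which $(x,j)$ is $2$-noisy.
\end{enumerate}
\end{Lem}

\begin{proof}
Given $\sigma_i$, call $(y,j)$ \emph{eligible} if $2^{j+1}\le\sigma_i(y)$ and either $(y,j)$ is $1$-noisy or $\bar\theta(y,2^j)\ge\Lambda\bar\theta(y,\sigma_i(y))$. Set
\[
\sigma_{i+1}(x):=\sup\{2^j-d(x,y)/a\mid(y,j)\text{ is eligible}\}\ .
\]
This function is $(1/a)$-Lipschitz and at most $\sigma_i/2$. It is positive off $o$ because all levels $j\le0$ are noisy.

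(1) Take $\sigma_i(x)/8<2^k\le\sigma_i(x)/4$. If $(x,k)$ is $1$-noisy, then $\sigma_{i+1}\ge\sigma_i(x)/10$ on the ball, and the constant rail at $x$ works. Otherwise all points $y$ of the ball have the same label at level $k$. This is also the label of $(y,j)$, where $j\le k$ is the largest $1$-noisy level of $y$. That pair is eligible, so $2^j\le\sigma_{i+1}(y)$.

(2) Take $\sigma_{i+1}(x)<2^j\le2\sigma_{i+1}(x)$. As $(x,j)$ is not eligible, either $\sigma_i(x)<4\sigma_{i+1}(x)$ or $\bar\theta(x,2^j)<\Lambda\bar\theta(x,\sigma_i(x))$. Both imply the claim.

(3) The supremum is approached along a single level $j$. So there is an eligible $(y,j)$ with $d(x,y)<a2^j$ and $\sigma_{i+1}(x)\le2^j<\sigma_i(x)$. If it is $1$-noisy, then $(x,j)$ is $2$-noisy. Otherwise the density condition forces $2^j\le\sigma_i(y)/\Lambda$. Take $\sigma_i(y)/4<2^{j'}\le\sigma_i(y)/2$. Then $2^{j'}<\sigma_i(x)$ and
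\[
\Lambda\ge\theta_{j+14}(x)\ge2^{-14}\theta_j(y)\ge2^{-16}\Lambda\,\bar\theta(x,2^{j'})\ .
\]
So $[j+14,j']$ is a surge in the required range.
\end{proof}

Fix $i\ge0$ and write $\sigma=\sigma_{i+1}$. A point $y\in K\setminus\{o\}$ is \emph{$\sigma$-thin} if $\theta(y,\sigma(y))\le1/\Lambda$. A ball $B(x,2^j)$, $j\ge0$, is \emph{$\sigma$-deep} if $\theta_j(x)\ge\Lambda^{-7}$ and $\beta(x;j,k)\ge C_4L$ for some $k$ with $2^k\le\sigma(x)/16$. Let $d_i(x,y)$ be the least length that a path from $x$ to $y$ has outside the $\sigma$-thin points and the $\sigma$-deep balls. This is a pseudometric with $d_i\le d$. We put $d_{-1}:=0$.

\begin{Lem}\label{flatten}
For a suitable universal $C_4$ we have $d(x,y)\le8d_i(x,y)+\sigma_{i+1}(y)$ for all $x,y\in Y$ and $i\ge0$.
\end{Lem}

\begin{proof}
Let $x_0\ne o$ and $\sigma(x_0)/8<2^k\le\sigma(x_0)/4$. Let $\Gamma$ be a simple path from $x_0$, stopped at its first point $x_1$ at distance $2^k$. It suffices to show that $\Gamma$ has length at least $2^{k-3}$ outside the thin points and deep balls. Indeed, a simple path from $x$ to $y$ that avoids $o$ splits into such pieces and a last piece whose endpoints are at distance at most $\sigma(y)$. For a path through $o$, apply this to the two parts approaching $o$ and pass to the limit.

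If $\Gamma$ contains a thin point $y$, then $\Gamma\subset B(y,\sigma(y))$. So the thin points occupy length at most $2^{k-3}$. We must show that $\Gamma$ has length at least $2^{k-2}$ outside the deep balls. A deep ball $B(x,2^j)$ meeting $\Gamma$ has $\sigma(x)\le2\sigma(x_0)$. Hence it satisfies $j<k$, $\beta(x;j,k)\ge C_4L$ and $\theta_k(x)\le\Lambda$.

\step{1}{A conformal weight.} For $0\le j\le k$ and $\theta_j(x)>0$ put
\[
e(x,j):=\max_{j\le j'\le k}\exc(x;j',k)+\sur(x;j,k)\ .
\]
Then $e(x,k)=0$, and lowering $j$ by one raises $e$ by an amount in $[0,\iota]$, where $\iota:=2+C_2$. Suppose $e(x,j)\ge e(x,l)+C_3+2$. Then either $\exc(x;j',l)\ge C_3$ for some $j'\in[j,l)$, or $[j,l]$ contains a surge of $x$.

Put $M:=C_3+2+3\iota$. Let $O_0:=Y$, and for $n\ge1$ let $O_n$ be the union of the balls $B(x,2^j)$ with $e(x,j)\ge nM$. Let $\omega_n$ equal $2^{-l}$ on $O_l\setminus O_{l+1}$ for $l<n$, and $2^{-n-1}$ on $O_n$. We claim that the $\omega_n$-weighted distance from $x_0$ to $x_1$ is nondecreasing in $n$. It is then always at least $2^{k-1}$.

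Let $\gamma:[0,\ell]\to Y$ be an $\omega_{n+1}$-shortest path from $x_0$ to $x_1$, with unit speed for $d$. Suppose $\gamma(t)\in B(x,2^j)$ with $e(x,j)\ge(n+1)M$. Let $l+2\le k$ be the largest level with $e(x,l+2)\ge nM$. Then $j<l$ and $e(x,l)\le nM+3\iota$. Let $I_t\ni t$ be the dyadic subinterval of $[0,\ell]$ with length in $(2^{l-1},2^l]$. The set $\gamma(I_t)$ and all geodesics between its points lie in $B(x,2^{l+2})\subset O_n$. There $\omega_{n+1}$ varies by a factor at most $4$, so $\gamma|_{I_t}$ is an arc.

Let $I$ be maximal among the intervals $I_t$, with length in $(2^{l'-1},2^{l'}]$. Every $t\in I\cap\gamma^{-1}(O_{n+1})$ has $l\le l'$, so its witness satisfies $e(x,j)\ge e(x,l')+C_3+2$. Thus $t$ is bad for $\gamma|_I$. By Lemma~\ref{tail}, $\gamma$ spends at least as much time in $O_n\setminus O_{n+1}$ as in $O_{n+1}$. On these two sets $\omega_{n+1}-\omega_n$ equals $2^{-n-1}$ and $-2^{-n-2}$, and elsewhere it vanishes. So $\int_\gamma\omega_{n+1}\ge\int_\gamma\omega_n$, which proves the claim.

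\step{2}{Removing the deep balls.} Take $n:=\lceil20L\rceil$. A deep ball $B(x,2^j)$ meeting $\Gamma$ has $e(x,j)\ge(C_4-8C_2)L$. So $B(x,2^{j+2})\subset O_n$ if $C_4$ is large. Choose disjoint such balls whose triples cover them all. They lie in $B(x_0,2^{k+2})$ and have density at least $\Lambda^{-7}$, so their radii add up to at most $\Lambda^82^{k+2}$.

The $\omega_n$-distance from $x_0$ is $1$-Lipschitz, and its values on $\Gamma$ cover $[0,2^{k-1}]$. Its values on the tripled balls have measure at most $6\cdot2^{-n}\Lambda^82^{k+2}\le2^{k-2}$. So the rest of $\Gamma$ has length at least $2^{k-2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}
It suffices to prove
\begin{equation}\label{goal}
\F_Y(R)\le CL\tau(R)+C\bM(R)\ ,
\end{equation}
where $\bM(R)=\sum_x|R(x)|$. The hypothesis is scale invariant, so enlarging $Y$ by a large factor then removes the last term. Put $S:=\spt R\setminus\{o\}$, $q_0:=\lceil7\log_2\Lambda\rceil$ and $\epsilon:=1/(100q_0)$.

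Call $x\in S$ \emph{idle} at layer $i$ if $\mu(B(x,2\sigma_i(x)))\le\Lambda^{-5}\sigma_i(x)$. The component of $K$ through an idle point has length at most $\Lambda^{-5}\sigma_i(x)$ and misses $o$. Its points $y$ have $\bar\theta(y,\sigma_i(y))=\Lambda^{-4}$. By Lemma~\ref{layers}(2) they are thin for $\sigma_i$, $\sigma_{i+1}$ and $\sigma_{i+2}$. Since $R$ sums to zero on components, we have:
\begin{itemize}
\item[(Z)] Suppose $A\subset S$ consists of points idle at layer $i$, and does not separate two points of $S$ whose distances $d_{i-1},d_i,d_{i+1}$ all vanish. Then $R(A)=0$.
\end{itemize}

\step{1}{Random partitions.} An \emph{auction} has $n$ bidders, $2\le n\le2^{q_0}$. Each bidder has a function on $S$, its \emph{bid}, and an independent random \emph{shift} with density proportional to $n^{-t}$ on $[0,1]$. The winner at $x$ is the bidder whose \emph{score}, bid plus shift, is largest. Different auctions are independent. The \emph{truncated} law conditions all shifts to lie in $[0,1-4\epsilon]$.

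Fix a layer $i$. Write $B_{i,z}:=B(z,100\sigma_i(z))$ and $v_z:=d_i(\cdot,z)/\sigma_i(z)$. For a set $Z$ put $v_Z:=\min\{9,\min_{z\in Z}v_z\}$. By Lemma~\ref{flatten}, $v_z(x)<9$ implies $d(x,z)<73\sigma_i(z)$. For $1\le q\le q_0$ let
\[
S_q:=\{x\in S\mid\mu(B(x,1000\sigma_i(x)))\le2^q\mu(B(x,2\sigma_i(x)))\}\ .
\]
Let $\rho_i(x)$ be the least $q$ with $x\in S_q$, or $q_0$ if there is none.

Choose $Z_q\subset S_q$ maximal such that the balls $B(z,2\sigma_i(z))$ are disjoint. Then $v_{Z_q}\le5$ on $S_q$. At most $2^q$ of the balls $B_{i,z}$, $z\in Z_q$, meet a given one. To see this, apply the definition of $S_q$ at the one among their centers for which $\mu(B(z,2\sigma_i(z)))$ is smallest. So we can color $Z_q$ with $2^q$ colors, some possibly unused, such that balls $B_{i,z}$ of equal color are disjoint.

A point $x\in S$ is tested for $q=1,\dots,q_0$ in turn by an auction with the two bids $-v_{Z_q}$ and $-6$. The tests stop when the first bidder wins. Almost surely the first bidder wins if $x\in S_q$, and wins only if $v_{Z_q}(x)<7$. For that $q$, the point enters an auction among the $2^q$ color classes $Z$, with bids $-v_Z$. The winning class contains exactly one $z$ with $x\in B_{i,z}$, and $d(x,z)\le65\sigma_i(z)$. We call $z$ the \emph{center} of $x$ at layer $i$. Let $A_{i,z}$ be the set of points with this center. A point takes at most $\rho_i(x)$ tests. A point without a center is not in $S_{q_0}$, so it is idle.

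For each possible center $z$ at layer $i$, take a rail $(u,\gamma)$ from Lemma~\ref{layers}(1) and set
\[
u_{i,z}(x):=\inf_{y\in Y}\bigl(u(y)+4\sigma_{i+1}(y)+32d_i(x,y)\bigr)\ ,\qquad p_{i,z}:=\gamma\circ u_{i,z}\ .
\]
The function $u_{i,z}$ is $32$-Lipschitz for $d_i$. By Lemma~\ref{flatten}, $u\le u_{i,z}\le u+4\sigma_{i+1}$. Hence
\begin{equation}\label{err}
d(x,p_{i,z}(x))\le C\sigma_{i+1}(x)\qquad\text{on }B_{i,z}\ .
\end{equation}
Finally, a point with center $w$ at layer $i$ enters one or two \emph{sweep} auctions. Their bids are $(\tilde u-\tilde u(w))/(2a\sigma_i(w))$ and $0$. The first uses $\tilde u=u_{i,w}$. The second is held if the point has a center $z$ at layer $i-1$, and uses $\tilde u=u_{i-1,z}$.

Let $\mathcal A_{i,w}$ be the partition of $A_{i,w}$ by the center at layer $i-1$, or its absence, and by the winners of the sweeps.

\step{2}{A filling.} With $\E'$ denoting expectation under the truncated law, we claim that
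\begin{equation}\label{route}
\F_Y(R)\le C\sum_{i,w}\sigma_i(w)\,\E'\sum_{A\in\mathcal A_{i,w}}|R(A)|\ .
\end{equation}
Let $R_i:=R(o)\curr o+\sum_wR(A_{i,w})\curr w$. It sums to zero by (Z). We have $\F_Y(R_0)\le a^2\sum_w\sigma_0(w)|R(A_{0,w})|$. For large $i$ no point is idle, so $\F_Y(R-R_i)\to0$. Write $A_{z,w}:=A_{i,z}\cap A_{i+1,w}$. By (Z), points without a center at layer $i$ or $i+1$ contribute nothing to the following sums, so
\begin{align*}
R_{i+1}-R_i={}&\sum_z\Bigl((p_{i,z})_\#(R|_{A_{i,z}})-R(A_{i,z})\curr z\Bigr)\\
&-\sum_{z,w}\Bigl((p_{i,z})_\#(R|_{A_{z,w}})-R(A_{z,w})\curr w\Bigr)\ .
\end{align*}
Each bracket has the form $(\gamma\circ\tilde u)_\#(R|_A)-R(A)\curr w$, where $A\subset A_{l,w}$ for some layer $l$. Put $r:=\sigma_l(w)$ and $t_0:=\tilde u(w)-3200r$. On $A$ we have $|\tilde u-\tilde u(w)|<3200r$. Move the coefficients along $\gamma$ to $\gamma(t_0)$, and from there to $w$. If $A\ne\emptyset$, the second move has length at most $Cr$ by \eqref{err}. The total cost is at most
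\[
\int_{t_0}^\infty|R(A\cap\{\tilde u>t\})|\,dt+Cr|R(A)|\le C\int_{|t-\tilde u(w)|<ar}|R(A\cap\{\tilde u>t\})|\,dt\ .
\]
The corresponding sweep cuts $A$ at an independent threshold $t$ whose density is at least $c/r$ on the last interval. This proves \eqref{route}.

Call $(i,w)$ \emph{relevant} if $\sigma_i(w)\ge1$ and $\mu(B(w,200\sigma_i(w)))\ge\Lambda^{-6}\sigma_i(w)$. There are finitely many relevant pairs. The terms of \eqref{route} with $\sigma_i(w)<1$ add up to at most $C\bM(R)$, since $\sigma_i$ decays geometrically. If the second condition fails, all points of $A_{i,w}$ are idle, and the term vanishes by (Z). It remains to bound the relevant terms by $CL\tau(R)$.

\step{3}{Each relevant pair $(i,w)$ has a layer $l_0\le\max\{i-1,0\}$ such that}
\begin{equation}\label{window}
\sum_{l=l_0}^i\rho_l\le CL\ \text{ on }S\cap B_{i,w}\ ,\qquad d_l=0\ \text{ on }B_{i,w}\text{ for all }l<l_0\ .
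\end{equation}
First, for $x\in S$ and levels $0\le j\le k$,
\begin{equation}\label{price}
\sum_{l\,:\,2^j\le\sigma_l(x)\le2^k}\rho_l(x)\le C\beta(x;j,k)+CL\ .
\end{equation}
Indeed, by Lemma~\ref{layers}(3) the sum has at most $\beta(x;j,k)+2$ terms. If $2^n\le2\sigma_l(x)<2^{n+1}$, then $\rho_l(x)\le C+C(b_{n+1}(x)+\dots+b_{n+10}(x))$. Different layers have different $n$. The boundedly many terms with $n+10>k$ are at most $q_0$ each. This gives \eqref{price}.

Let $l_0$ be the largest layer less than $i$ such that $\sum_{l=l_0}^i\rho_l(x)>C_5L$ for some $x\in S\cap B_{i,w}$. If there is none, let $l_0:=0$. The first part of \eqref{window} follows from $\rho_l\le q_0$. If $l_0>0$, take such an $x$ and levels $j,k$ with
\[
400\sigma_i(x)\le2^j<800\sigma_i(x)\ ,\qquad\sigma_{l_0}(x)/32<2^k\le\sigma_{l_0}(x)/16\ .
\]
All but at most $16$ of the layers $l\in[l_0,i]$ have $\sigma_l(x)\in[2^j,2^k]$. For a large universal $C_5$, \eqref{price} therefore gives $\beta(x;j,k)\ge C_4L$. Also $B(x,2^j)\supset B(w,200\sigma_i(w))$, so $\theta_j(x)\ge\Lambda^{-7}$. Hence $B(x,2^j)$ is $\sigma_{l+1}$-deep for all $l<l_0$, which proves \eqref{window}.

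\step{4}{The tree.} A \emph{history} $H$ for a relevant pair $(i,w)$ is a list of the auctions, winners and centers of a point in layers $0,\dots,i$, with center $w$ at layer $i$. We consider only lists that occur with positive probability. For $y\in S$, let $m_l(y)$ be the least lead of a listed winner over its rivals at $y$, among the listed auctions of layer $l$. It may be negative. Almost surely, the set of points with history $H$ is
\[
A_H:=\{y\in S\mid m_l(y)>0\text{ for all }l\le i,\text{ and }y\in B_{l,z}\text{ for each listed center }z\text{ of a layer }l\}\ .
\]
The bids of layer $l$ are Lipschitz for $d_l$ or $d_{l-1}$. By \eqref{window}, $m_l$ is thus constant on $S\cap B_{i,w}$ for $l<l_0$. From the form of the bids, for $x\in A_H$ and $y\in S$,
\begin{equation}\label{lip}
|m_l(x)-m_l(y)|\le\frac{Cd(x,y)}{\sigma_l(x)}\le C2^{l-i}\frac{d(x,y)}{\sigma_i(x)}\ .
\end{equation}
Define $\varphi_H$ on $S\cup\{o\}$ to be $0$ outside $A_H$, and on $A_H$ to be
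\[
\varphi_H:=\sigma_i(w)\min\Bigl\{\epsilon,\ \min_{l_0\le l\le i}2^{i-l}\bigl(m_l-4\epsilon(1-2^{l-i})\bigr)_+\Bigr\}\ .
\]
If $x\in A_H$, then $B(x,\sigma_i(x))$ lies in all the listed balls $B_{l,z}$. So this formula is valid on all of $S\cap B(x,\sigma_i(x))$. By \eqref{lip} and the bound $\varphi_H\le\epsilon\sigma_i(w)$, the function $\varphi_H$ is $C$-Lipschitz.

Let $\Sigma_H$ be the set of $y\in S$ with $d(x,y)\le c_0\epsilon\sigma_i(x)$ for some $x$ with $\varphi_H(x)>0$. Here $c_0$ is a small universal constant. We claim:
\begin{equation}\label{const}
\text{every $\varphi_{H'}$ belonging to a layer $i'<i$ is constant on $\Sigma_H$.}
\end{equation}
Let $l<i$. On $\Sigma_H$, the function $m_l$ is a positive constant if $l<l_0$. If $l\ge l_0$, it exceeds $4\epsilon-5\epsilon2^{l-i}>0$ by \eqref{lip}. So all points of $\Sigma_H$ follow $H$ in the layers before $i$. If $H'$ is not an initial part of $H$, then $\varphi_{H'}=0$ on $\Sigma_H$. If it is, each term in the definition of $\varphi_{H'}$ is either constant on $\Sigma_H$ or at least $2^{i'-l}(4\epsilon2^{l-i'}-5\epsilon2^{l-i})>\epsilon$. This proves \eqref{const}.

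The functions $\varphi_H$ of one layer have disjoint supports. By \eqref{const}, the sets $\{\varphi_H>t\}$, $t>0$, therefore form a laminar family.

Next fix $x\ne y$ and consider the histories with $\varphi_H(x)>0$. There is at most one in each layer. Those with $c_0\epsilon\sigma_i(x)<d(x,y)$ have suprema adding up to at most $Cd(x,y)$. Among the others, \eqref{const} shows that only the last can take different values at $x$ and $y$. The same holds with $x$ and $y$ exchanged, so $\sum_H|\varphi_H(x)-\varphi_H(y)|\le Cd(x,y)$. By \eqref{laminar}, almost surely
\begin{equation}\label{dual}
\sum_H\int_0^\infty|R(\{\varphi_H>t\})|\,dt\le C\tau(R)\ .
\end{equation}

\step{5}{Comparison.} In an auction with $n$ bidders, the event defining the truncated law has probability
\[
\Bigl(1-\frac{n^{4\epsilon}-1}{n-1}\Bigr)^n\ge n^{-C\epsilon}\ .
\]
Raising one shift by at most $4\epsilon$ maps this event into $[0,1]^n$ and multiplies the density by at least $n^{-4\epsilon}$. So if we lower one specified shift by a fixed amount in $[0,4\epsilon]$, the untruncated law becomes a law that dominates $n^{-C\epsilon}$ times the truncated one.

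For $0<t<\epsilon$, the set $\{\varphi_H>t\sigma_i(w)\}$ is the set $A_H$ computed with altered shifts. Namely, the shift of each listed winner in each layer $l\in[l_0,i]$ is lowered by $4\epsilon(1-2^{l-i})+t2^{l-i}\le4\epsilon$. If $x$ can have history $H$, then the numbers of bidders in the listed auctions of layer $l$ have product at most $2^{4\rho_l(x)}$. By \eqref{window} and $\epsilon L\le1$, the product of all the factors $n^{-C\epsilon}$ is at least $c$. Thus, under the untruncated law,
\[
\E\int_0^\infty|R(\{\varphi_H>t\})|\,dt\ge c\,\epsilon\,\sigma_i(w)\,\E_{i,w}|R(A_H)|\ ,
\]
where $\E_{i,w}$ uses the truncated law exactly in the layers $l_0,\dots,i$.

The sets $A_H$ refine $\mathcal A_{i,w}$. This partition depends only on layers $i-1$ and $i$, so it has the same law under $\E_{i,w}$ and $\E'$. Summing over all histories and using \eqref{dual}, we bound the relevant terms of \eqref{route} by $C\tau(R)/\epsilon\le CL\tau(R)$. This proves \eqref{goal}.\qed

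\section{Two families of examples}\label{examples}
We prove Theorem~\ref{sharp}. The construction combines expanders, used as in \cite{LLR}, with the recursive edge replacement of \cite{GNRS}.

\subsection{Sums of cyclic groups}
There is a universal $\Delta$ such that for every $p\ge2$ some $\Delta$-regular multigraph on $p$ vertices has a loop at each vertex and at least $\min\{\#A,p-\#A\}$ edges leaving each vertex set $A$. To get it, take bounded degree expanders of every order, see e.g.\ \cite[Lemma~2.1]{Din}, repeat their edges and add loops.

A \emph{tube} consists of $p$ rows, each a copy of this vertex set, with consecutive rows joined according to the adjacency matrix. A \emph{block} consists of $n$ tubes and two poles. One pole is joined by $\Delta$ edges to each vertex of the first rows, and the other likewise to the last rows. A block is the union of $e=np\Delta$ edge-disjoint paths of $p+1$ edges between the poles.

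Let $R$ have coefficient $1\in\Z_p$ at each vertex other than the poles. For a vertex set $A$ let $\partial A$ be its edge boundary. Let $\chi(A)=1$ if $A$ separates the poles, and $\chi(A)=0$ otherwise. Then
\begin{equation}\label{cut}
|R(A)|\le C\bigl(\#\partial A-e\chi(A)\bigr)+\frac en\chi(A)\ .
\end{equation}
If $\chi(A)=1$, this follows from $\#\partial A\ge e$ and $|R(A)|\le p$. If $\chi(A)=0$, note that the contribution of a row to $|R(A)|$ is at most the number of expander edges that $A$ cuts in that row. Each such edge gives an edge of $\partial A$ on a path of length two through a neighboring row. Each edge of the block is used boundedly often.

Let $G=\Z_{p_1}\oplus\dots\oplus\Z_{p_k}$. Start with a unit edge $Y_0$. Obtain $Y_t$ from $Y_{t-1}$ by replacing each edge with a block for $p_t$, scaled to keep the distance between the poles. The total length of $Y_t$ is $\ell_t=e_1\cdots e_t$. Let $R_t$ have coefficient $1\in\Z_{p_t}$ at each vertex created in step $t$. We consider $R=(R_1,\dots,R_k)$ in $Y_k$, with the norm $|g|:=\sum_t|g_t|/\ell_t$.

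For a $1$-Lipschitz map $f:Y_k\to T$, put
\[
x_t:=\ell_t^{-1}\sum_{vv'\text{ edge of }Y_t}d_T(f(v),f(v'))\in[0,1]\ .
\]
Sum \eqref{cut} over the blocks of step $t$ and integrate over the points of $T$. This gives $\F_T(f_\#R_t)/\ell_t\le C(x_t-x_{t-1})+1/n$. Hence
\begin{equation}\label{tausmall}
\tau(R)\le C+k/n\ .
\end{equation}

We claim that $\F_{Y_t}(R_t)\ge c\,\ell_t\log p$, where $p=p_t$. Rescale the edges to length $1$, and let $N:=\#\spt R_t$. There are at most $2\Delta N$ edges. Any filling has mass $M\ge N/2$, so we may assume that $p$ is large and $M\le N\log p$. Lift the filling to an integer chain $P$ of the same mass. Let $Z$ consist of the vertices of $Y_{t-1}$ and the new vertices where $\partial P\ne1$. At the latter $|\partial P|\ge p-1$, so there are at most $2M/(p-1)$ of them. The fraction of new vertices within distance $r$ of $Z$ is thus at most
\[
\frac{2r}p+\frac{2\log p}{p-1}(2\Delta)^{r+1}\ ,
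\]
which is at most $1/2$ for $r=c\log p$. Testing $\partial P$ against $d(\cdot,Z)$ gives $M\ge Nr/2$, as claimed.

Since $Y_k$ maps $1$-Lipschitz onto $Y_t$, we get $\F_{Y_k}(R)\ge c\sum_t\log p_t=c\log\#G$. With \eqref{tausmall} and $n\ge k$ this proves Theorem~\ref{sharp}(2). For $k=1$ the norm is a multiple of the standard one, which proves (1). For $k=n=1$ the chain has $p^2$ points, so Theorem~\ref{general}(2) is also of optimal order.

\subsection{Powers of $\Z_2$}
Repeat the construction with all $p_t=2$, using as a block $n$ parallel paths of two edges, with $n$ even. Then $e=n$, and \eqref{cut} holds with $C=1/2$. So $\tau(R)\le1/2+k/n$. The new vertices of step $t$ are pairwise nonadjacent, and a filling must use an edge at each. So $\F_{Y_t}(R_t)\ge\ell_t/2$ and $\F_{Y_k}(R)\ge k/2$. The ratio of these bounds tends to $k$ as $n\to\infty$.

Conversely, take any norm on $\Z_2^k$. Choose a basis in which $g_t$ has least norm outside the span of $g_1,\dots,g_{t-1}$. Every element with nonzero $t$-th coordinate has norm at least $|g_t|$. So the coordinates $R_t$ of a chain $R$ satisfy $|g_t|\tau(R_t)\le\tau(R)$. By \cite[Theorem~1.1]{PZ},
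\[
m(R,d)\le\sum_t|g_t|\,m(R_t,d)=\sum_t|g_t|\,\tau(R_t)\le k\,\tau(R)\ .
\]
This proves Theorem~\ref{sharp}(3).\qed

\end{document}
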